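# A short existence proof for stationary flows of electrorheological fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hoppe–Litvinov model of an electrorheological fluid under nonhomogeneous mixed boundary conditions. We obtain its existence theorems for bounded and for singular viscosity, together with the convergence of the Galerkin approximations, from a single passage to the limit. The main step is a compactness lemma that reduces to the monotonicity of a function of one real variable. The velocities converge strongly, and the additional restrictions previously imposed in the singular case are not needed.

## 1. Introduction

An electrorheological fluid is a suspension that stiffens in an electric field and resists a flow across the field more than a flow along it. Hoppe and Litvinov [10] describe this behaviour by the scalar viscosity

$$\varphi=b(|E|,\mu)\,(\lambda+I(u))^{-1/2}+\psi(I(u),|E|,\mu).\tag{1.1}$$

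Here $u$ is the velocity, $I(u)$ is the squared modulus of the rate of strain, and $\mu$ measures the angle between $u$ and the electric field $E$. The viscosity is bounded for $\lambda>0$ and singular for $\lambda=0$.

The main result of [10] is the solvability of the stationary problem for (1.1). It is prepared by seven lemmas and proved in three parts, each with its own passage to the limit. (We use the numbering of the arXiv version.)

- For $\lambda>0$, a solution is obtained as a weak limit of Galerkin approximations by Minty's device [10, Theorem 5.1].
- For $\lambda=0$ and $\psi$ independent of $I(u)$, a variational inequality is solved by weak lower semicontinuity [10, Theorem 6.1].
- For $\lambda=0$ and general $\psi$, the inequality is solved by means of convex potentials [10, Theorem 7.1]. This requires a nonlocal regularization of $\mu$ and a uniform continuity condition on $\psi$. The local model is left unresolved in [10, Remark 6.1].

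Related results were obtained in cylindrical coordinates [12] and under slip conditions, by Minty's device [11] and by a topological method [9]. Equations of this type can also be treated by the theory of pseudomonotone operators [2, 14] or by Young measures [5, 13], and the passage to the limit then rests on that theory. For a strongly monotone stress law, strong convergence follows from a direct estimate, as in the recent paper [4]. The hypotheses of [10], however, give only strict monotonicity.

We also prove strong convergence first. The idea of extracting it from strict monotonicity goes back to Leray and Lions [14] and Browder [3], and is known as condition $(S)_+$; see also [1, Lemma 5]. The usual proof bounds the gradients pointwise, identifies their cluster points, and then establishes equi-integrability. A scalar viscosity allows a shorter argument. Only the *modulus* of the rate of strain needs to converge pointwise, and this follows from the order of the real line. The viscosity $\psi$ then converges pointwise, and the energy estimate for a linear equation finishes the proof. The term containing $b$ has the right sign and is discarded, so the same lemma serves for $\lambda>0$ and for $\lambda\to0$.

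As a result, Minty's device, the convex potentials and the semicontinuity arguments all disappear. Besides elementary functional analysis, we use Korn's inequality and the theorems of Rellich, Brouwer and Lebesgue. When no Galerkin spaces are given, we also use the solvability of $\operatorname{div}w=q$ in $H^1_0$. No result of [10] is used.

Section 2 states the assumptions on the viscosity, and Section 3 contains the two lemmas. The problems are formulated in Section 4. Section 5 proves a theorem containing [10, Theorem 5.1]. In Section 6 we deduce from it a theorem containing [10, Theorems 6.1 and 7.1].

## 2. The constitutive equation

### 2.1. Form of the stress

Let $\Omega\subset\mathbb R^n$, $n=2$ or $3$, be a bounded domain with Lipschitz boundary $S$, and let $E:\Omega\to\mathbb R^n$ be a given measurable field. For matrices we write $\xi:\eta=\sum\xi_{ij}\eta_{ij}$ and $|\xi|^2=\xi:\xi$. The stress is $-p\,\mathrm{Id}+2\varphi\,\varepsilon(u)$, where $p$ is the pressure, $\varphi$ is given by (1.1), and

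$$\varepsilon(u)=\tfrac12(\nabla u+\nabla u^T),\qquad I(u)=|\varepsilon(u)|^2 .$$

The angle function of [10] is

$$\mu(u,E)=\Big(\frac{\alpha\tilde I+u+\check u}{\alpha\sqrt n+|u+\check u|}\cdot\frac{E}{|E|}\Big)^2\in[0,1].\tag{2.1}$$

Here $\alpha>0$, $\tilde I=(1,\dots,1)$, and $\check u$ is the constant velocity of the frame. Where $E=0$ the angle plays no role, and we put $\mu=0$.

### 2.2. Assumptions on the viscosity

We write $\mathbb R_+=[0,\infty)$ and assume the following, with positive constants $a_1,a_2,a_5$.

**(A1)** The function $\psi$ is continuous on $\mathbb R_+^2\times[0,1]$ and satisfies $a_1\le\psi\le a_2$. For all $y,\theta$, the function $t\mapsto t\,\psi(t^2,y,\theta)$ is strictly increasing on $\mathbb R_+$.

**(A2)** The function $b$ is continuous on $\mathbb R_+\times[0,1]$ and satisfies $0\le b\le a_5$.

These are conditions (C3) and (C4) of [10]. The alternatives (C1) and (C2) allowed there both imply (A1). Indeed, they bound the derivative and the difference quotients of $t\,\psi(t^2,y,\theta)$, respectively, from below by a positive constant. Condition (A1) also holds for the extended Bingham fluid of [10, Section 6], where $\psi=b_1(y,\theta)$ is continuous and lies between two positive constants.

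## 3. Auxiliary results

Let $S_1$ be a nonempty open subset of $S$. Put $Bw=\operatorname{div}w$ and

$$X=\{w\in H^1(\Omega)^n:\ w|_{S_1}=0\},\qquad V=\{w\in X:\ Bw=0\}.$$

We write $\|\cdot\|$ for $L_2$ norms, $(\cdot,\cdot)$ for dualities and $L_2$ products, and $\rightharpoonup$ for weak convergence. By Korn's inequality, $\|w\|_X=\|\varepsilon(w)\|$ is equivalent to the $H^1$ norm on $X$. The adjoint of $B:X\to L_2(\Omega)$ is denoted by $B^*$.

Fix a solenoidal field $\tilde u\in H^1(\Omega)^n$ taking the prescribed boundary values on $S_1$. The velocity will be $u=\tilde u+v$ with $v\in X$. To include the nonlocal model, we allow different angle functions $\mu_1$ in $\psi$ and $\mu_2$ in $b$.

**(A3)** For $v\in X$, the functions $\mu_1(v),\mu_2(v):\Omega\to[0,1]$ are measurable. Whenever $v_k\rightharpoonup v$ in $X$, there is a subsequence along which $\mu_i(v_k)\to\mu_i(v)$ a.e., $i=1,2$.

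By Rellich's theorem, the local function $v\mapsto\mu(\tilde u+v,E)$ has this property. So does the nonlocal function of [10, Section 7], which is assumed there to converge in $L_\infty(\Omega)$. Either may be taken for each $\mu_i$.

Suppressing the variable $x$, we set

$$e(v)=\varepsilon(\tilde u+v),\qquad \psi_v(t)=\psi(t^2,|E|,\mu_1(v)),\qquad b_v=b(|E|,\mu_2(v)).$$

For $\lambda>0$ define $A_\lambda:X\to X^*$ by

$$(A_\lambda(v),w)=2\int_\Omega\Big[\psi_v(|e(v)|)+\frac{b_v}{(\lambda+|e(v)|^2)^{1/2}}\Big]\,e(v):\varepsilon(w)\,dx.\tag{3.1}$$

When a sequence $v_k$ with limit $v$ is under discussion, we abbreviate

$$e_k=e(v_k),\quad e=e(v),\quad s_k=|e_k|,\quad s=|e|,\quad \psi_k=\psi_{v_k},\quad b_k=b_{v_k}.$$

**Lemma 3.1.** *Suppose that (A1)–(A3) hold. There is a constant $c>0$ such that for all $\lambda>0$ and $v\in X$,*

$$\|A_\lambda(v)\|_{X^*}\le2a_2\|v\|_X+c,\qquad (A_\lambda(v),v)\ge2a_1\|v\|_X^2-c\|v\|_X.\tag{3.2}$$

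*If $v_k\to v$ in $X$ and $\lambda_k\to\lambda>0$, then $A_{\lambda_k}(v_k)\to A_\lambda(v)$ in $X^*$.*

*Proof.* The tensor multiplying $\varepsilon(w)$ under the integral in (3.1) differs from $\psi_v(|e(v)|)\,\varepsilon(v)$ by at most $a_2|\varepsilon(\tilde u)|+a_5$ in modulus. This gives (3.2).

For the second assertion, let $\varphi_k$ and $\varphi$ be the brackets in (3.1) corresponding to $(\lambda_k,v_k)$ and $(\lambda,v)$. The $\varphi_k$ are uniformly bounded, and every subsequence has a further subsequence along which $\varphi_k\to\varphi$ a.e. By Lebesgue's theorem,

$$\varphi_ke_k-\varphi e=\varphi_k(e_k-e)+(\varphi_k-\varphi)e\to0\quad\text{in }L_2.\qquad\blacksquare$$

The next lemma uses the inequality

$$(a\xi-a'\eta):(\xi-\eta)\ \ge\ (a|\xi|-a'|\eta|)(|\xi|-|\eta|),\qquad a,a'\ge0.\tag{3.3}$$

It holds because the two sides differ by $(a+a')(|\xi||\eta|-\xi:\eta)$. This inequality also appears in [10, (3.17)]. It is applied in [10, Theorem 9.1] to obtain strong convergence when $\mu$ is prescribed, $\lambda>0$ is fixed, and the law is strongly monotone.

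**Lemma 3.2.** *Suppose that (A1)–(A3) hold. Let $\lambda_k>0$, $\lambda_k\to\lambda\ge0$, and*

$$v_k\rightharpoonup v\ \text{ in }X,\qquad (A_{\lambda_k}(v_k),v_k-v)\to0.\tag{3.4}$$

*Then $v_k\to v$ in $X$ along a subsequence.*

*Proof.* We may assume that $\mu_i(v_k)\to\mu_i(v)$ a.e. The fields

$$\psi_k(s)\,e+b_k(\lambda_k+s^2)^{-1/2}e$$

vanish where $e=0$, converge a.e. where $e\ne0$, and are bounded in modulus by $a_2s+a_5$. Hence they converge in $L_2$, and their $L_2$ products with $e_k-e\rightharpoonup0$ tend to zero. Subtracting these products from $\frac12(A_{\lambda_k}(v_k),v_k-v)$, we get $\int_\Omega(D_k+D_k')\,dx\to0$, where

$$D_k=\big(\psi_k(s_k)e_k-\psi_k(s)e\big):(e_k-e),$$

$$D_k'=b_k\Big(\frac{e_k}{(\lambda_k+s_k^2)^{1/2}}-\frac{e}{(\lambda_k+s^2)^{1/2}}\Big):(e_k-e).$$

The functions $g_k(t)=t\,\psi_k(t)$ and $t(\lambda_k+t^2)^{-1/2}$ are increasing. So (3.3) gives $D_k'\ge0$ and

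$$D_k\ge\big(g_k(s_k)-g_k(s)\big)(s_k-s)\ge0.$$

Thus $D_k\to0$ in $L_1(\Omega)$ and, along a subsequence, a.e.

Fix a point at which $D_k\to0$ and $\mu_1(v_k)\to\mu_1(v)$. We claim that $s_k\to s$ there. Otherwise some number $t\ne s$ lies between $s$ and $s_k$ for infinitely many $k$. For these $k$, by (A1),

$$D_k\ge\big(g_k(t)-g_k(s)\big)(t-s)\ \longrightarrow\ \big(t\,\psi_v(t)-s\,\psi_v(s)\big)(t-s)>0,$$

which is a contradiction. Consequently $\psi_k(s)-\psi_k(s_k)\to0$ a.e.

Finally, we integrate the identity

$$\psi_k(s_k)\,|e_k-e|^2=D_k+\big(\psi_k(s)-\psi_k(s_k)\big)\,e:(e_k-e)$$

and obtain

$$a_1\|v_k-v\|_X^2\le\int_\Omega D_k\,dx+\big\|\big(\psi_k(s)-\psi_k(s_k)\big)e\big\|\;\|v_k-v\|_X .$$

Since $\|v_k-v\|_X$ is bounded, the right-hand side tends to zero by Lebesgue's theorem. $\blacksquare$

## 4. The stationary problem

As in [10, Section 4], inertia is neglected. The velocity is prescribed on $S_1$, a surface force $F\in L_2(S_2)^n$ acts on the remaining part $S_2$ of the boundary, and $K\in L_2(\Omega)^n$ is the volume force. The forces define $f\in X^*$ by

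$$(f,w)=\int_\Omega K\cdot w\,dx+\int_{S_2}F\cdot w\,dS .$$

For $\lambda>0$, the problem is to find $(v,p)$ such that

$$v\in V,\qquad p\in L_2(\Omega),\qquad A_\lambda(v)-B^*p=f.\tag{4.1}$$

This is problem (5.5)–(5.7) of [10].

For $\lambda=0$, put

$$(L(v),w)=2\int_\Omega\psi_v(|e(v)|)\,e(v):\varepsilon(w)\,dx,\qquad J(v,h)=2\int_\Omega b_v\,|e(h)|\,dx .$$

Problem (4.12), (4.13) of [10] is the variational inequality

$$v\in V,\qquad J(v,h)-J(v,v)+(L(v),h-v)\ge(f,h-v),\quad h\in V.\tag{4.2}$$

We shall solve it in the multiplier form used for Bingham fluids by Duvaut and Lions [6, Chapter VI]. Thus we seek $v\in V$, $p\in L_2(\Omega)$ and a measurable tensor field $\zeta$ such that

$$(L(v),w)+2\int_\Omega b_v\,\zeta:\varepsilon(w)\,dx-(p,Bw)=(f,w),\quad w\in X,\tag{4.3}$$

$$|\zeta|\le1\ \text{ a.e. in }\Omega,\qquad \zeta=e(v)/|e(v)|\ \text{ a.e. where }e(v)\ne0.\tag{4.4}$$

These relations imply (4.2). To see this, take $w=h-v$ in (4.3) and note that, by (4.4),

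$$\zeta:\varepsilon(h-v)=\zeta:e(h)-\zeta:e(v)\le|e(h)|-|e(v)|.$$

## 5. Existence and convergence of approximations

### 5.1. Existence theorem

Let $N$ be a closed subspace of $L_2(\Omega)$ containing $BX$; in [10], $N=L_2(\Omega)$. Let $X_m\subset X$ and $N_m\subset N$ be closed subspaces such that, for some $\beta>0$ independent of $m$,

$$\operatorname{dist}(w,X_m)\to0\quad(w\in X),\qquad \operatorname{dist}(q,N_m)\to0\quad(q\in N),\tag{5.1}$$

$$\beta\|q\|\le\sup\{(q,Bw):\ w\in X_m,\ \|w\|_X\le1\},\qquad q\in N_m.\tag{5.2}$$

Given $\lambda_m>0$, we seek $(v_m,p_m)\in X_m\times N_m$ such that

$$(A_{\lambda_m}(v_m)-B^*p_m-f,\,w)=0\quad(w\in X_m),\qquad (q,Bv_m)=0\quad(q\in N_m).\tag{5.3}$$

**Theorem 5.1.** *Suppose that (A1)–(A3), (5.1) and (5.2) hold.*

*(i) If $X_m$ and $N_m$ are finite-dimensional, then (5.3) has a solution for every $\lambda_m>0$.*

*(ii) Let $\lambda_m\to\lambda\ge0$. Then every sequence of solutions of (5.3) has a subsequence such that $v_k\to v$ in $X$ and $p_k\rightharpoonup p$ in $L_2(\Omega)$, with the following properties. If $\lambda>0$, then $(v,p)$ solves (4.1) and $p_k\to p$ in $L_2(\Omega)$. If $\lambda=0$, then $v\in V$ and (4.3), (4.4) hold for some $\zeta$.*

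Taking $N=L_2(\Omega)$ and $\lambda_m=\lambda>0$, we obtain [10, Theorem 5.1]. The convergence is now strong, and the spaces need not be nested.

*Proof.* 1) *Solvability of (5.3).* Put $r=(c+\|f\|_{X^*})/(2a_1)$. By (3.2),

$$(A_{\lambda_m}(w)-f,w)\ge2a_1\|w\|_X\,(\|w\|_X-r),\qquad w\in X.\tag{5.4}$$

We use Brouwer's theorem in the following form [8, Chapter IV, Corollary 1.1]: a continuous map $P$ of a finite-dimensional Euclidean space into itself has a zero if $P(w)\cdot w\ge0$ on a sphere centred at the origin. By (5.4) and Lemma 3.1, it applies to $A_{\lambda_m}-f$ on the space

$$V_m=\{w\in X_m:\ (q,Bw)=0\ \text{ for all }q\in N_m\}.$$

It gives $v_m\in V_m$ such that $A_{\lambda_m}(v_m)-f$ vanishes on $V_m$. Now $V_m$ is the common kernel in $X_m$ of the functionals $B^*q$, $q\in N_m$. By linear algebra, $A_{\lambda_m}(v_m)-f$ agrees on $X_m$ with one of them. This proves (i).

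2) *Compactness.* Let $(v_m,p_m)$ solve (5.3). Taking $w=v_m$ and using (5.4), we get $\|v_m\|_X\le r$. Then (5.2) and (3.2) bound $\|p_m\|$. So along a subsequence $v_k\rightharpoonup v$ in $X$ and $p_k\rightharpoonup p$ in $N$.

The residuals

$$\rho_k=A_{\lambda_k}(v_k)-B^*p_k-f$$

are bounded in $X^*$ and vanish on $X_k$. Hence $\rho_k\rightharpoonup0$ by (5.1). Likewise, the functions $Bv_k\in N$ are bounded and orthogonal to $N_k$, so $Bv_k\rightharpoonup0$ and $v\in V$. Since $(\rho_k,v_k)=0$, $(p_k,Bv_k)=0$ and $Bv=0$, we have

$$(A_{\lambda_k}(v_k),v_k-v)=(f,v_k-v)-(\rho_k,v)\to0 .$$

By Lemma 3.2, $v_k\to v$ in $X$ along a further subsequence.

3) *The case $\lambda>0$.* Lemma 3.1 gives $A_{\lambda_k}(v_k)\to A_\lambda(v)$, so (4.1) follows from $\rho_k\rightharpoonup0$. Choose $q_k\in N_k$ with $q_k\to p$. For $w\in X_k$,

$$(p_k-q_k,Bw)=(A_{\lambda_k}(v_k)-A_\lambda(v),w)+(p-q_k,Bw).$$

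Hence $\|p_k-q_k\|\to0$ by (5.2), and $p_k\to p$.

4) *The case $\lambda=0$.* The fields $\zeta_k=(\lambda_k+s_k^2)^{-1/2}e_k$ satisfy $|\zeta_k|\le1$. We may assume that they converge weakly-$*$ in $L_\infty$ to a field $\zeta$ with $|\zeta|\le1$, and that $e_k\to e$ and $\mu_i(v_k)\to\mu_i(v)$ a.e. Then $\zeta_k\to e/|e|$ a.e. where $e\ne0$, which gives (4.4). By Lebesgue's theorem,

$$\psi_k(s_k)e_k\to\psi_v(s)e,\qquad b_k\,\varepsilon(w)\to b_v\,\varepsilon(w)\quad\text{in }L_2$$

for every $w\in X$. So (4.3) follows from $\rho_k\rightharpoonup0$. $\blacksquare$

### 5.2. On the parameter $\alpha$

**Remark 5.1.** For $\lambda>0$ the theorem remains true with $\alpha=0$ in (2.1), if we put $\mu=0$ where $u+\check u=0$. In this case Rellich's theorem gives the convergence in (A3) only on the set $G=\{\tilde u+v+\check u\ne0\}$. However, the gradient of an $H^1$ function vanishes a.e. on each of its level sets [7, Lemma 7.7], so $e=0$ a.e. outside $G$. In the proofs of Lemmas 3.1 and 3.2, pointwise convergence of the coefficients is needed only in their products with $e$. Hence both lemmas and steps 1)–3) remain valid. Step 4) also remains valid if the limit satisfies $u+\check u\ne0$ a.e.

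## 6. The variational inequality

The next theorem does not assume that any Galerkin spaces are given.

**Theorem 6.1.** *Suppose that (A1)–(A3) hold.*

*(i) Problem (4.1) has a solution for every $\lambda>0$. Problem (4.3), (4.4) has a solution, and hence so does (4.2).*

*(ii) Let $\lambda_m>0$ and $\lambda_m\to0$. Let $v_m\in V$ satisfy $(A_{\lambda_m}(v_m),w)=(f,w)$ for all $w\in V$. Then each $v_m$ solves (4.1) with $\lambda=\lambda_m$ and a suitable pressure. A subsequence of $\{v_m\}$ converges strongly in $X$ to a solution $v$ of (4.2), which satisfies (4.3), (4.4) for some $p$ and $\zeta$.*

*(iii) If, moreover, $I(\tilde u+v)\ne0$ a.e., then $h\mapsto J(v,h)$ is Gâteaux differentiable at $v$, and*

$$\frac{\partial J}{\partial h}(v,v)+L(v)-B^*p=f .$$

*Proof.* On a bounded Lipschitz domain, the divergence maps $H_0^1(\Omega)^n$ onto the functions in $L_2(\Omega)$ with mean zero [8, Chapter I, Corollary 2.4]. Hence $N=BX$ is either this subspace or all of $L_2(\Omega)$, and in both cases it is closed. By the open mapping theorem, $B:V^\perp\to N$ has a bounded inverse $R$.

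(i) Take increasing finite-dimensional subspaces $Y_m\subset X$ with dense union, and put

$$N_m=BY_m,\qquad X_m=Y_m+RN_m .$$

Then (5.1) holds. Testing with a multiple of $Rq$ gives (5.2) with $\beta=\|R\|^{-1}$. Now apply Theorem 5.1 with $\lambda_m=\lambda+1/m$, where $\lambda\ge0$.

(ii) The functional $\ell_m=A_{\lambda_m}(v_m)-f$ vanishes on $V$, and $w-RBw\in V$ for all $w\in X$. Hence $\ell_m=B^*p_m$ with $p_m=R^*\ell_m\in N$. Apply Theorem 5.1(ii) with $X_m=X$ and $N_m=N$.

(iii) As $t\to0$, the quotients $t^{-1}(|e+t\varepsilon(w)|-|e|)$ tend to $\zeta:\varepsilon(w)$ a.e., and they are bounded in modulus by $|\varepsilon(w)|$. By Lebesgue's theorem, the derivative of $J(v,\cdot)$ at $v$ in the direction $w$ is the integral in (4.3). $\blacksquare$

**Remark 6.1.** With $\psi=b_1$ and both angle functions given by (2.1), this theorem contains [10, Theorem 6.1]. With a nonlocal $\mu_1$ it contains [10, Theorem 7.1], and the uniform continuity condition (C6) imposed there is not needed. With a general $\psi$ and both angle functions given by (2.1), it settles the case left unresolved in [10, Remark 6.1].
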